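\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{label = \arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathds{1}}
\newcommand{\mcal}{\mathcal}
\newcommand{\mfrak}{\mathfrak}
\newcommand{\mbb}{\mathbb}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
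\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\title[Blocks and characters in characteristic 2]{Blocks and Characters of General Linear Supergroups in Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the blocks of the general linear groups $\GL(m\1+nP)$ in the tensor category $\Ver_4^+$, answering a question of Hu. For $n\ge 1$, a block is specified by a degree and one integer between $0$ and $m+2n$. We prove that the blocks at the two ends of this range are equivalent to categories of representations of the ordinary algebraic group $\Aut(m\1+nP)$, and we compute the characters of all their irreducible objects. We also decompose all mixed tensor powers of the natural representation, and express the characters of the summands through $2$-Kazhdan--Lusztig polynomials. The proofs rest on a degeneration of $\GL(m\1+nP)$ to an ordinary subgroup scheme of $\GL(m+2n)$.
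\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Once the irreducible representations of a group have been labeled, one wants to sort them into blocks, to decompose tensor powers of the natural representation, and to compute characters. For $\GL(N)$ in characteristic $p$, each of these problems has an answer. The blocks were found by Donkin (\cite{Do}). The summands of tensor powers are tilting modules, whose characters are given by $p$-Kazhdan--Lusztig polynomials (\cite{RW}), and these in turn determine the irreducible characters (\cite{So}). For the supergroups $\GL(m|n)$ in odd characteristic the blocks are described in \cite{MZ}, while tensor powers are complicated by the failure of the first fundamental theorem of invariant theory (\cite{CEKO}).

The same problems can be posed for the group $\GL(X)$ of an object $X$ in any symmetric tensor category. The basic cases are the Verlinde categories $\Ver_{p^n}$ of \cite{BE},\cite{BEO}, since every finite symmetric tensor category in characteristic $p$ admits a tensor functor to one of them (\cite{CF},\cite{OA}). For $\Ver_p$ there is a highest weight theory (\cite{Ve2},\cite{Ut}). Less is known when the Frobenius functor is not exact. The smallest such category is $\Ver_4^+$, which takes the place of supervector spaces in characteristic $2$ (\cite{Ve1}). Its objects are the sums $X=m\1+nP$, where $P$ is the projective cover of $\1$. Hu (\cite{Hu1}) introduced highest weights for $\GL(X)$, computed the irreducible representations of $\GL(P)$ and $\GL(\1+P)$, and asked for the blocks of $\GL(X)$ (\cite{Hu1}, Question 4.7). Coulembier and Hu (\cite{CH}) studied polynomial functors on $\Ver_4^+$ and determined when the symmetric group algebra acts faithfully on a tensor power, and central elements of $U(\mfrak{gl}(X))$ are constructed in \cite{Hu2}. To our knowledge, neither the blocks nor a character formula have been available for general $m$ and $n$.

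In this paper, we solve the block problem and the tensor power problem for all $\GL(X)$, and we compute the irreducible characters in the typical blocks. The case $n=0$ is classical, so we assume throughout that $n\ge1$, and we put $N=m+2n$.

A highest weight for $\GL(X)$ is a tuple $(\lambda|\Lambda)=(\lambda_1,\dots,\lambda_m|\Lambda_1,\dots,\Lambda_n)$ of integers $\lambda_i$ and irreducible $\GL(P)$-representations $\Lambda_j$. In each odd degree $r$, the group $\GL(P)$ has two irreducible representations, called $T_r$ and $\xi T_r$. Put $o(T_r)=0$ and $o(\xi T_r)=2$ for odd $r$, and put $o(\Lambda_j)=1$ if $\Lambda_j$ has even degree. Then define
\begin{equation}\label{eq:o}
 o(\lambda|\Lambda)=\#\{\,i : \lambda_i+m-i \text{ is odd}\,\}+\sum_{j=1}^n o(\Lambda_j)\ \in\ \{0,1,\dots,N\}.
\end{equation}

\begin{theorem}\label{thm:blocks}
Two irreducible representations of $\GL(X)$ lie in the same block if and only if they have the same degree $r$ and their highest weights have the same value of $o$. The pairs $(r,o)$ which occur are those with $r\in\mbb Z$, $0\le o\le N$ and $r+o\equiv\binom N2 \pmod 2$.

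The same criterion describes the blocks of the category of polynomial representations of degree $r$. These blocks correspond to the $2$-cores of the partitions of $r$ with at most $N$ parts.
\end{theorem}

We call a block \emph{typical} if $o=0$ or $o=N$. Let $\Aut(X)$ be the ordinary algebraic group of automorphisms of the object $X$. It is an extension of $\GL(m)\times\GL(n)$ by a unipotent group. Characters are taken with respect to its maximal torus, and are written in variables $x_1,\dots,x_m,y_1,\dots,y_n$.

\begin{theorem}\label{thm:typical}
Let $\epsilon\in\{0,1\}$, $w\in\mbb Z$ and $r=\binom N2+\epsilon N+2w$. The block $(r,\epsilon N)$ is equivalent to the category of rational representations of $\Aut(X)$ of degree $w$. Its irreducible objects are indexed by pairs of dominant weights $\alpha$ of $\GL(m)$ and $\beta$ of $\GL(n)$ with $|\alpha|+|\beta|=w$. The object attached to $(\alpha,\beta)$ has highest weight
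\[
 \lambda_i=2\alpha_i+N-i+\epsilon,\qquad \Lambda_j=\xi^\epsilon\, T_{2\beta_j+4(n-j)+2\epsilon+1},
\]
and character
\[
 \Theta_\epsilon\cdot \ch L_{\GL(m)}(\alpha)(x_1^2,\dots,x_m^2)\cdot \ch L_{\GL(n)}(\beta)(y_1^2,\dots,y_n^2),
\]
where
\[
 \Theta_\epsilon=2^n\prod_i x_i^{\epsilon}\prod_j y_j^{2\epsilon+1}\prod_{i<j}(x_i+x_j)\prod_{i,j}(x_i+y_j)^2\prod_{i<j}(y_i+y_j)^4 .
\]
\end{theorem}

Our third result says that tensor powers of $X$ break up exactly as those of its underlying $N$-dimensional vector space $V$.

\begin{theorem}\label{thm:tensor}
There is a bijection $T\mapsto T_X$ from the isomorphism classes of indecomposable summands of the $\GL(V)$-modules $V^{\otimes a}\otimes V^{*\otimes b}$, $a,b\ge0$, to those of the $\GL(X)$-modules $X^{\otimes a}\otimes X^{*\otimes b}$. It preserves all multiplicities, and $T_X\cong T$ as $\Aut(X)$-modules. The algebra $\End_{\GL(X)}(X^{\otimes a}\otimes X^{*\otimes b})$ is the sum of the image of the walled Brauer algebra and a nilpotent ideal.
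\end{theorem}

In particular, the characters in Theorems \ref{thm:typical} and \ref{thm:tensor} are determined by $2$-Kazhdan--Lusztig polynomials. We do not obtain the irreducible characters in the blocks with $0<o<N$; see Question \ref{question}. Our results also correct two statements of \cite{Hu1}, which we do not use; see Remark \ref{rem:corrections}.

The method is as follows. The space $V$ has a grading for which the braiding of $\Ver_4^+$ is the usual flip plus a term of positive degree. Passing to leading terms turns $\GL(X)$ into the product of $\Aut(X)$ with the Frobenius kernel of $\GL(V)$. Moreover, $\Aut(X)$-linear maps between $\GL(V)$-modules have no terms of negative degree, so idempotents survive this passage. A grading argument of the latter kind was used in characteristic zero by Panyushev (\cite{Pa}) to prove that certain restrictions of simple modules are indecomposable. The model for Theorem \ref{thm:typical} is the equivalence between the representations of a reductive group and their Steinberg component (\cite{Ja}, II.10.5).

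In Section 2, we describe polynomial representations of $\GL(X)$ by a Schur algebra and state the results on $\GL(N)$ that we need. In Section 3, we construct the degeneration. In Section 4, we prove Theorems \ref{thm:tensor}, \ref{thm:typical} and \ref{thm:blocks}, in that order, and we end with examples and a question.

\section{Preliminaries}

In this section, we fix notation and collect known results. The field $k$ is algebraically closed of characteristic $2$, and all modules are finite-dimensional.

\subsection{General linear groups in $\Ver_4^+$}\label{sec:glx}

The objects of $\Ver_4^+$ are vector spaces with an operator $d$ such that $d^2=0$. On a tensor product $d$ acts as $d\otimes 1+1\otimes d$, and the braiding is
\[
 c=\sigma\circ(1+d\otimes d),
\]
where $\sigma$ is the flip. The forgetful functor to vector spaces is monoidal. We write $\Rep\GL(X)$ for the category of representations of $\GL(X)$ in $\Ver_4^+$ which are compatible with the fundamental group, as in \cite{Hu1}.

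Let $V$ be the vector space underlying $X=m\1+nP$. Fix a basis
\begin{equation}\label{eq:basis}
 v_1,\dots,v_m,\ p_1,p_1',\ \dots,\ p_n,p_n',\qquad dv_i=0,\quad dp_j=p_j'.
\end{equation}
Let $G=\GL(V)$ be the ordinary general linear group. Let $\mfrak z\subset\End V$ be the commutant of $d$, and let $Z=\Aut(X)=\mfrak z\cap G$, a smooth connected group. The map $\Fr$ that squares all matrix entries preserves $G$ and $Z$. We denote its kernel on a subgroup by a subscript $1$, and pullback along it by $M\mapsto M^{(1)}$.

The group $Z$ is a subgroup scheme of both $G$ and $\GL(X)$. Hence the vector space underlying a representation of $\GL(X)$ is a rational $Z$-module, compatibly with morphisms, tensor products and duals. Let $\mbb T\subset Z$ be the torus which acts by a scalar $x_i$ on $v_i$ and by a scalar $y_j$ on $p_j,p_j'$. We write $\ch M$ for the $\mbb T$-character of $M$.

We use two results of \cite{Hu1}.
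\begin{enumerate}
\item (\cite{Hu1}, Section 4.2.1.) The group $\GL(P)$ has characters $\chi$ and $\xi$ of degrees $4$ and $0$. Its irreducible representations are $\chi^j$ and $\xi\chi^j$ in degree $4j$, one representation $T_r$ in each degree $r\equiv2\pmod 4$, and two representations $T_r$, $\xi T_r$ in each odd degree $r$. Here $T_r=\Sym^rP$ for $r>0$, and $\chi T_r=T_{r+4}$.
\item (\cite{Hu1}, Section 2.4.) Order the weights of $\mbb T$ lexicographically, taking the variables in the order $x_1,\dots,x_m,y_1,\dots,y_n$. The largest weight space of an irreducible representation $L$ of $\GL(X)$ is an irreducible representation $(\lambda|\Lambda)$ of $\mbb G_m^m\times\GL(P)^n$. It determines $L$ and is called its highest weight.
\end{enumerate}

\subsection{Schur algebras}

The symmetric group $S_r$ acts on $V^{\otimes r}$ through the braiding, the $i$th simple transposition acting by $c_i=\sigma_i(1+d_id_{i+1})$. Let
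\[
 S(X,r)=\{f\in\End_k(V^{\otimes r}) : fc_i=c_if \text{ for all } i\}.
\]
The classical Schur algebra $S(N,r)$ is defined in the same way with $\sigma_i$ in place of $c_i$. A representation of $\GL(X)$ is \emph{polynomial of degree $r$} if its coefficients lie in $\Sym^r(X^*\otimes X)\subset\mcal O(\GL(X))$. The first part of the next proposition is a concrete form of a special case of \cite{Co}, Theorem 9.1.1.

\begin{proposition}\label{prop:schur}
\begin{enumerate}
\item The category of polynomial representations of degree $r$ is the category of $S(X,r)$-modules. An element $z\in Z(k)$ acts on them through $z^{\otimes r}\in S(X,r)$.
\item With $b=2mn+2n^2$, we have
\[
 \sum_{r\ge0}\dim S(X,r)\,t^r=\frac{(1+t)^b}{(1-t)^{m^2+b}}.
\]
\item There is a polynomial character $\delta$ of $\GL(X)$ of degree $4N$ such that, for every representation $M$, the twist $\delta^j\otimes M$ is a sum of polynomial representations for $j\gg0$. It restricts to $\det^4$ on $Z$, to the fourth power on each factor $\mbb G_m$ of $\mbb G_m^m\times\GL(P)^n$, and to $\chi^2$ on each factor $\GL(P)$.
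\end{enumerate}
\end{proposition}

\begin{proof}
The dual of the coalgebra $\Sym^r(X^*\otimes X)$ is the algebra of $S_r$-invariants in $\underline{\End}(X^{\otimes r})$. Its underlying ordinary algebra is $S(X,r)$, on which $d$ acts as the commutator with $\partial=d_1+\dots+d_r\in S(X,r)$. A module over it in $\Ver_4^+$ is compatible with the fundamental group exactly when $d$ acts as $\partial$. Since $\partial^2=0$, every $S(X,r)$-module arises in this way, and uniquely. This proves 1).

For 2), note that $X^*\otimes X\cong m^2\1+bP$. The functor $\Sym$ takes direct sums to tensor products, $\Sym\1=k[x]$, and $\Sym P=k[x,x']/(x')^2$.

For 3), recall that points of $\GL(X)$ over a commutative algebra $A$ in $\Ver_4^+$ are certain $N\times N$ matrices over $A$, multiplied in the usual way (\cite{Hu1}, Section 3.3). The map $a\mapsto a^4$ is a ring homomorphism from $A$ to the central subalgebra $\ker d$, and its kernel consists of nilpotents. So $\delta(g)=\det(g_{ij}^4)$ is a character, and a matrix $g$ is invertible if and only if $\delta(g)$ is. Thus $\mcal O(\GL(X))=\Sym(X^*\otimes X)[\delta^{-1}]$, which gives the first claim. The restrictions can be read off from the definition, because $\chi$ is the fourth power of a diagonal entry.
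\end{proof}

\subsection{Representations of $\GL(N)$ in characteristic 2}\label{sec:classical}

Let $\rho=(N-1,\dots,1,0)$. For $\nu\in\mbb Z^N$, let $o(\nu)$ be the number of odd entries of $\nu+\rho$. By the abacus description of cores, two partitions with at most $N$ parts have the same $2$-core if and only if they have the same value of $o$. We write $L(\nu)$, $\nabla(\nu)$ and $T(\nu)$ for the simple, induced and indecomposable tilting $G$-modules.

\begin{enumerate}[label=(\Alph*)]
\item\label{f:donkin} (\cite{Do}.) Let $a(\nu)$ be the largest $a\ge0$ with $\nu_i-\nu_{i+1}\equiv-1\pmod{2^a}$ for all $i<N$. Two partitions $\nu,\nu'$ of $r$ lie in the same block of $S(N,r)$ if and only if $a(\nu)=a(\nu')$ and $\nu+\rho$ is congruent to a permutation of $\nu'+\rho$ modulo $2^{a(\nu)+1}$. So $o$ is constant on blocks, and for $0<o<N$ the partitions with a given value of $o$ form a single block.

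\item\label{f:nakayama} Let $e_o^0\in S(N,r)$ be the sum of the block idempotents with a given value of $o$. The block idempotent of $kS_r$ attached to a $2$-core acts on $V^{\otimes r}$, via the $\sigma_i$, as the corresponding $e_o^0$. It acts as zero if the core has more than $N$ parts. This follows from Nakayama's rule and Schur--Weyl duality in characteristic zero, by reduction modulo $2$.

\item\label{f:capelli} (\cite{HU}.) The Capelli determinant is a polynomial $C(u)$ whose coefficients are $G$-invariant elements of $U(\mfrak{gl}_N)$, defined over $\mbb Z$. On a vector of weight $\nu$ killed by the strictly upper triangular matrices, it acts by $\prod_i(u+\nu_i+N-i)=u^{N-o(\nu)}(u+1)^{o(\nu)}$. Hence the coefficients of $C(u)-u^{N-o}(u+1)^o$ act nilpotently on $e_o^0V^{\otimes r}$.

\item\label{f:steinberg} (\cite{Ja}, II.3.17--3.18, II.10.2.) For $\epsilon\in\{0,1\}$, the Steinberg module $\St=L(\rho+(\epsilon^N))$ is simple and projective over $G_1$. Its character is $(z_1\cdots z_N)^\epsilon\prod_{i<j}(z_i+z_j)$, and $L(\rho+(\epsilon^N)+2\kappa)\cong\St\otimes L(\kappa)^{(1)}$ for dominant $\kappa$.

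\item\label{f:fft} (\cite{DP}.) The $G$-linear maps between tensor products of copies of $V$ and $V^*$ are spanned by the maps built from flips, evaluations and coevaluations. Moreover (\cite{Ja}, Chapter E), $V^{\otimes r}\cong\bigoplus_\nu T(\nu)^{\oplus\dim D^\nu}$. Here $\nu$ runs over the partitions of $r$ into at most $N$ distinct parts, and $D^\nu$ is the simple $kS_r$-module labeled by $\nu$.

\item\label{f:rw} (\cite{RW},\cite{So}.) The multiplicities $(T(\nu):\nabla(\mu))$ are values at $1$ of antispherical $2$-Kazhdan--Lusztig polynomials of the affine Weyl group, and they determine the characters of the $L(\nu)$.
\end{enumerate}

\section{Degeneration of $\GL(X)$}

In this section, we compare $\GL(X)$ with $G$ by taking leading terms.

\subsection{The group $\Aut(X)$}

Let $\gamma:\mbb G_m\to G$ be the cocharacter with weight $1$ on the $p_j'$, weight $0$ on the $v_i$, and weight $-1$ on the $p_j$. We refer to $\gamma$-weights in any $G$-module as \emph{heights}. Thus $d\in\End V$ has height $2$.

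An endomorphism of $V$ commutes with $d$ exactly when it has no components of negative height and its diagonal blocks on $\langle p_j\rangle$ and $\langle p'_j\rangle$ agree. Therefore
\[
 Z=Z_0\ltimes U,\qquad Z_0=\GL(m)\times\GL(n),
\]
where $U$ is the unipotent radical of the parabolic subgroup of $G$ defined by $\gamma$. In particular, $\gamma$ normalizes $Z$ and centralizes $Z_0$, and $\mfrak z$ has dimension $m^2+b$ and codimension $b$ in $\End V$.

\begin{lemma}\label{lem:positive}
Let $M$ be a $G$-module and $v\in M^Z$. Then $v$ has no components of negative height, and its component of height zero is $G$-invariant.
\end{lemma}

\begin{proof}
Since $\gamma$ normalizes $Z$, we may assume that $v$ is nonzero and homogeneous, of height $h$. Let $\SL(2)$ act on each $\langle p_j',p_j\rangle$ by its natural representation, and trivially on the $v_i$. The diagonal torus acts by $\gamma$, and the upper unipotent subgroup acts by the elements $1+td$ of $Z$. So $v$ is a highest weight vector for $\SL(2)$. It follows that $h\ge0$, and that $v$ is $\SL(2)$-invariant if $h=0$.

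In that case $v$ is fixed by $U$ and by the conjugate of $U$ under the Weyl element of $\SL(2)$, which is the opposite unipotent radical. Since $n\ge1$, these two groups generate $\SL(V)$. As $Z$ also contains the scalars, $v$ is $G$-invariant.
\end{proof}

\begin{corollary}\label{cor:sp}
Let $M,M'$ be $G$-modules. A map $f\in\Hom_Z(M,M')$ has no components of negative height, and its component $f^0$ of height zero is $G$-linear. The assignment $f\mapsto f^0$ respects compositions and tensor products, and $\End_Z(M)\to\End_G(M)$ is surjective with nilpotent kernel. Consequently:
\begin{enumerate}
\item an indecomposable $G$-module remains indecomposable over $Z$;
\item if $e\in\End_Z(M)$ is an idempotent, then $eM\cong e^0M$ as $Z$-modules.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:positive} to $\Hom_k(M,M')$. Heights add under composition and tensor product, and they are bounded on $\End_k(M)$. For 1), an algebra with a local quotient by a nilpotent ideal is local. For 2), idempotents which are congruent modulo a nilpotent ideal are conjugate.
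\end{proof}

Since $d\otimes d$ has height $4$, the braiding satisfies $c^0=\sigma$.

\subsection{Degeneration of the Schur algebra}

Let $H=\Fr^{-1}(Z)\subset G$. This is the non-reduced group scheme $G_1Z$. Let $S_H(r)\subset S(N,r)$ be the subalgebra generated by the images of the group algebra $kG_1$ and of $Z(k)$.

For a subspace $W\subset\End_k(V^{\otimes r})$, let $W^{\ge i}$ consist of the elements of $W$ with no components of height less than $i$. We identify $\gr W=\bigoplus_i W^{\ge i}/W^{\ge i+1}$ with the span of the lowest nonzero components of elements of $W$.

\begin{theorem}\label{thm:degeneration}
For all $r\ge0$, we have $\gr S(X,r)=S_H(r)$.
\end{theorem}

\begin{proof}
We first describe $S_H(r)$ by equations. The subscheme $Y=\Fr^{-1}(\mfrak z)$ of $\End V$ has coordinate ring
\[
 \mcal O(Y)=k[\End V]/(\ell^2:\ell\in\mfrak z^\perp).
\]
This ring is free over $\Fr^*\mcal O(\mfrak z)$, and $\det^2$ is a nonzero element of the latter domain. So $\mcal O(Y)$ embeds in $\mcal O(H)$. In turn, $\mcal O(H)$ embeds in $\mcal O(G_1)\otimes\mcal O(Z)$, because multiplication $G_1\times Z\to H$ is faithfully flat. As $Z$ is reduced, $S_H(r)$ is the dual of the degree $r$ part of $\mcal O(Y)$. In other words, it consists of the $f\in S(N,r)$ such that
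\begin{equation}\label{eq:SH}
 \langle f,\ell\otimes\ell\otimes\eta\rangle=0\quad\text{for all }\ell\in\mfrak z^\perp,\ \eta\in\End_k(V^{\otimes (r-2)})^*.
\end{equation}
(For $r\le1$ there is no condition.) The Hilbert series of $\mcal O(Y)$ is $(1+t)^b/(1-t)^{m^2+b}$. By Proposition \ref{prop:schur}, it is therefore enough to show that $\gr S(X,r)\subset S_H(r)$.

Let $\bar f$ be the lowest component of a nonzero $f\in S(X,r)$. Taking lowest components in $c_if=fc_i$ shows that $\bar f\in S(N,r)$. The equation $c_1f=fc_1$ can be rewritten as
\[
 f+\sigma_1f\sigma_1=d_1d_2\,f+\sigma_1f\sigma_1\,d_1d_2 .
\]
Let $\phi\in(\End V)^*$ and $\eta$ be homogeneous, and put $\phi^L(a)=\phi(da)$ and $\phi^R(a)=\phi(ad)$. Pair the last equation with $\phi\otimes\phi\otimes\eta$, which is invariant under conjugation by $\sigma_1$. The left side vanishes, and we get
\[
 \langle f,(\phi^L\otimes\phi^L+\phi^R\otimes\phi^R)\otimes\eta\rangle=0 .
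\]
This functional is homogeneous, so it also kills $\bar f$. Since $\bar f$ commutes with $\sigma_1$, it is killed by $(\phi^L\otimes\phi^R+\phi^R\otimes\phi^L)\otimes\eta$ as well. Hence $\bar f$ satisfies \eqref{eq:SH} for $\ell=\phi^L+\phi^R=\phi\circ\ad d$. Such forms $\ell$ span $\mfrak z^\perp$, and $\langle\bar f,\ell\otimes\ell\otimes\eta\rangle$ is additive in $\ell$. So $\bar f\in S_H(r)$.
\end{proof}

We degenerate modules as follows. For an $S(X,r)$-module $M$, put $M^{\ge i}=S(X,r)^{\ge i}M$. This is a finite filtration compatible with that of the algebra, so $\gr M$ is a graded $S_H(r)$-module. In particular, it is a representation of $G_1$, and $\mfrak{gl}_N$ acts on it.

The span of $Z(k)$ in $\End_k(V^{\otimes r})$ is a graded subalgebra of both $S(X,r)$ and $S_H(r)$, and it contains the image of $kZ_1$. Its homogeneous elements act on $\gr M$ by the maps induced from their action on $M$. As $\mbb T$ has height zero, $\ch\gr M=\ch M$.

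\section{Blocks and characters of general linear groups in $\Ver_4^+$}

In this section, we prove the three theorems of the introduction.

\subsection{Tensor powers}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
Let $\mcal T_X\subset\Rep\GL(X)$ be the full subcategory of direct sums of tensor products of copies of $X$ and $X^*$. Define $\mcal T_V\subset\Rep G$ in the same way. Morphisms in $\mcal T_X$ are $Z$-linear, so by Corollary \ref{cor:sp} the rule $f\mapsto f^0$ is a monoidal functor $\mcal T_X\to\mcal T_V$. Its kernel on each endomorphism algebra is nilpotent.

This functor sends the braiding to the flip. It fixes evaluation and coevaluation, which are the usual maps of vector spaces. So it sends the morphism defined by a walled Brauer diagram for $X$ to the one defined by the same diagram for $V$. By \ref{f:fft}, it is full, and even its restriction to the span of the diagrams is full. This proves the last assertion.

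Idempotents lift modulo a nilpotent ideal. Moreover, a lift is primitive if and only if its image is, and two lifts define isomorphic summands if and only if their images do. Hence $eM\mapsto e^0M$ is a bijection on isomorphism classes of indecomposable summands, and it preserves multiplicities. Corresponding summands are isomorphic over $Z$ by Corollary \ref{cor:sp}.
\end{proof}

\begin{corollary}
We have $X^{\otimes r}\cong\bigoplus_\nu T(\nu)_X^{\oplus\dim D^\nu}$, where $\nu$ runs over the partitions of $r$ into at most $m+2n$ distinct parts. The summands are indecomposable and pairwise non-isomorphic, and
\[
 \ch T(\nu)_X=\sum_\mu\,(T(\nu):\nabla(\mu))\; s_\mu(x_1,\dots,x_m,y_1,y_1,\dots,y_n,y_n).
\]
Here $s_\mu$ is the Schur polynomial, and the coefficients are values at $1$ of antispherical $2$-Kazhdan--Lusztig polynomials.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:tensor} with \ref{f:fft} and \ref{f:rw}.
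\end{proof}

\subsection{Central idempotents}\label{sec:central}

Suppose that some partition of $r$ with at most $N$ parts has a given value of $o$. Let $e_o$ be the operator by which the block idempotent of $kS_r$ attached to its $2$-core acts on $X^{\otimes r}$. For all other $o$, put $e_o=0$. Then $e_o$ is a central idempotent of $S(X,r)$.

By \ref{f:nakayama} and Corollary \ref{cor:sp}, the component of $e_o$ of height zero is $e_o^0$. The remaining block idempotents of $kS_r$ act nilpotently, hence by zero. So $\sum_oe_o=1$, and $e_o\ne0$ if and only if $e_o^0\neq0$. Theorem \ref{thm:degeneration} gives $\gr(e_oS(X,r))\subset e_o^0S_H(r)$ for each $o$. Summing dimensions over $o$, we obtain
\begin{equation}\label{eq:grblock}
 \gr\big(e_oS(X,r)\big)=e_o^0S_H(r).
\end{equation}
If $e_o$ acts as the identity on a module $M$, then $e_o^0$ acts as the identity on $\gr M$.

\begin{proposition}\label{prop:atypical}
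If $0<o<N$ and $e_o\ne0$, then $e_o$ is a primitive central idempotent of $S(X,r)$.
\end{proposition}

\begin{proof}
Let $e$ be a nonzero central idempotent of $S(X,r)$. It commutes with $Z$ and with the $c_i$. By Corollary \ref{cor:sp}, $e^0$ is a nonzero idempotent which commutes with $G$ and with the $\sigma_i$. So $e^0$ is a central idempotent of $S(N,r)$. A nontrivial decomposition of $e_o$ would thus give one of $e_o^0$, contrary to \ref{f:donkin}.
\end{proof}

\begin{proposition}\label{prop:hw}
Let $L$ be an irreducible polynomial representation with highest weight $(\lambda|\Lambda)$. Then $e_o$ acts as the identity on $L$ for $o=o(\lambda|\Lambda)$.
\end{proposition}

\begin{proof}
Suppose first that $X=P$. If $r$ is even, every partition of $r$ with at most two parts has $o=1$, and there is nothing to prove. Let $r$ be odd. Then $T_r$ is the module of $S_r$-coinvariants of $P^{\otimes r}$, so the principal block idempotent acts on it as the identity. That idempotent belongs to the partition $(r,0)$, which has $o=0$. If $r=1$, there is no other irreducible polynomial representation. If $r\ge3$, then $e_2\neq0$, since $(r-1,1)$ has $o=2$. So $e_2$ acts as the identity on the only other irreducible representation of degree $r$, namely $\xi T_r$.

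In general, let $\mu$ be the largest $\mbb T$-weight of $L$. Over $\mbb G_m^m\times\GL(P)^n$, the representation $X^{\otimes r}$ is a direct sum of tensor products of copies of the summands of $X$. The braiding identifies each of these with an outer tensor product of tensor powers of the summands. Let $f$ be the projection onto the part of weight $\mu$ on which, for each $j$, the idempotent $e_{o(\Lambda_j)}$ of the $j$th factor $\GL(P)$ acts as the identity.

The image and kernel of $f$ have no common composition factors over $\mbb G_m^m\times\GL(P)^n$. So $f$ commutes with $S_r$, that is, $f\in S(X,r)$. Since $L$ is a subquotient of $X^{\otimes r}$, the first paragraph shows that $f$ acts on $L$ as the projection onto $L_\mu$. By construction, $f$ is a direct sum of conjugates, by braidings, of tensor products of the idempotents $e_{o(\Lambda_j)}$ and identity maps. Hence it has no components of negative height. Its component $f^0$ of height zero is the analogous projection for the Levi subgroup $\GL(1)^m\times\GL(2)^n$ of $G$. Thus $f^0\in S_H(r)$ acts on $\gr L$ as the projection onto $(\gr L)_\mu$.

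Order the basis of $V$ as in \eqref{eq:basis}, and let $\mfrak l=\mfrak{gl}_1^m\oplus\mfrak{gl}_2^n$. Choose $0\ne v\in(\gr L)_\mu$ which is killed by the positive root vectors of $\mfrak l$ and has a weight $\nu\in\mbb F_2^N$ for the diagonal matrices. The other positive root vectors of $\mfrak{gl}_N$ raise the $\mbb T$-weight, so they kill $v$ too.

For $i\le m$ we have $\nu_i\equiv\lambda_i$ and $N-i\equiv m-i\pmod 2$. On the $j$th block $\mfrak{gl}_2$, the entries of $\rho$ are $(1,0)$ modulo $2$. Since $f^0v=v$, applying \ref{f:capelli} to this block shows that it contributes exactly $o(\Lambda_j)$ odd entries to $\nu+\rho$. Therefore $o(\nu)=o(\lambda|\Lambda)$. On the other hand, if $e_o$ acts as the identity on $L$, then $e_o^0v=v$, and \ref{f:capelli} for $\mfrak{gl}_N$ gives $o(\nu)=o$.
\end{proof}

Let $\mcal B(r,o)\subset\Rep\GL(X)$ be the full subcategory of representations whose composition factors all have degree $r$ and the given value of \eqref{eq:o}. Twisting by $\delta$ adds $4$ to each $\lambda_i$ and multiplies each $\Lambda_j$ by $\chi^2$, so it does not change \eqref{eq:o}. Propositions \ref{prop:schur} and \ref{prop:hw} now give the following.

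\begin{corollary}\label{cor:union}
We have $\Rep\GL(X)=\bigoplus_{r,o}\mcal B(r,o)$. A representation $M$ lies in $\mcal B(r,o)$ if and only if $\delta^j\otimes M$ is an $e_oS(X,r+4Nj)$-module for $j\gg0$.
\end{corollary}

\subsection{Typical blocks}

Fix $\epsilon\in\{0,1\}$, and let $\St$ be as in \ref{f:steinberg}. Put $s=\dim\St=2^{\binom N2}$. The restriction of the character of $\St$ to $\mbb T$ is $\Theta_\epsilon$. Write $\St_m$ and $\St_n$ for the Steinberg modules of $\GL(m)$ and $\GL(n)$ whose highest weights have last entry $0$. Consider the $Z_0$-module
\[
 E=(\St_m\otimes{\det}^{\,n+\epsilon})\boxtimes{\det}^{\,N-1+2\epsilon},
\]
and regard it as a $Z$-module on which $U$ acts trivially.

\begin{lemma}\label{lem:E}
The $Z$-module $\Hom_{Z_1}(E,\St)$ is the trivial module $k$.
\end{lemma}

\begin{proof}
The subspace of $\St$ of greatest height is fixed by $U$. It is the simple module with highest weight $\rho+(\epsilon^N)$ for the centralizer $\GL(n)\times\GL(m)\times\GL(n)$ of $\gamma$ (\cite{Ja}, II.2.11), namely
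\[
 (\St_n\otimes{\det}^{\,m+n+\epsilon})\boxtimes(\St_m\otimes{\det}^{\,n+\epsilon})\boxtimes(\St_n\otimes{\det}^{\,\epsilon}).
\]
Its dimension is $s/2^{\dim U}$. This is also the dimension of $\St^{U_1}$, since $\St$ is free over $kU_1$. So the two spaces coincide.

Now $\St_n\cong\St_n^*\otimes\det^{n-1}$, so $\St^{U_1}\cong E\otimes\End_k(\St_n)$ as a $Z$-module. The modules $\St_m$ and $\St_n$ are simple over the Frobenius kernels of $\GL(m)$ and $\GL(n)$. Hence $\Hom_{Z_1}(E,\St^{U_1})$ is spanned by the $Z$-linear map $v\mapsto v\otimes\mathrm{id}$.
\end{proof}

For a representation $M$ of $\GL(X)$, the $Z$-module $\Hom_{Z_1}(E,M)$ is trivial over $Z_1$. We can therefore define a functor $\Psi:\Rep\GL(X)\to\Rep Z$ by
\[
 \Psi(M)^{(1)}=\Hom_{Z_1}(E,M).
\]
For $w\ge0$, let $S_Z(w)\subset S(N,w)$ be the span of $Z(k)$. It is dual to the degree $w$ part of $\mcal O(\mfrak z)$, and we call its modules the polynomial representations of $Z$ of degree $w$.

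\begin{proposition}\label{prop:morita}
Let $w\ge0$, $r=\binom N2+\epsilon N+2w$, and $A=e_{\epsilon N}S(X,r)$. Then $A\cong\Mat_s(S_Z(w))$, and $\Psi$ is an equivalence from $A$-modules to $S_Z(w)$-modules. For every $A$-module $M$,
\begin{equation}\label{eq:char}
 \ch M=\Theta_\epsilon\cdot\ch\Psi(M)^{(1)} .
\end{equation}
\end{proposition}

\begin{proof}
Write $e=e_{\epsilon N}$ and $\Phi(M)=\Hom_{Z_1}(E,M)$.

\emph{Step 1: the graded algebra.} The partitions of $r$ with at most $N$ parts and $o=\epsilon N$ are the $\rho+(\epsilon^N)+2\kappa$, where $\kappa$ is a partition of $w$ with at most $N$ parts. By \ref{f:steinberg}, $e^0V^{\otimes r}$ is a multiple of $\St$ over $G_1$. So
\[
 e^0V^{\otimes r}\cong\St\otimes K^{(1)}
\]
for a $G$-module $K$. The composition factors of $K$ are among the $L(\kappa)$, so $K$ is an $S(N,w)$-module (\cite{Ja}, A.3). The module $\St\otimes(V^{\otimes w})^{(1)}$ is a subquotient of $V^{\otimes r}$, hence of $e^0V^{\otimes r}$. Therefore $V^{\otimes w}$ is a subquotient of $K$, and $S(N,w)$ acts faithfully on $K$. In particular, the span of $Z(k)$ in $\End_k(K)$ is $S_Z(w)$.

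The image of $kG_1$ in $\End_k(\St\otimes K^{(1)})$ is $\End_k(\St)\otimes1$. By \eqref{eq:grblock}, we conclude that
\begin{equation}\label{eq:grA}
 \gr A=\End_k(\St)\otimes S_Z(w),\qquad \dim A=s^2\dim S_Z(w).
\end{equation}

\emph{Step 2: restriction to $Z_1\mbb T$.} Let $M$ be an $A$-module. By \eqref{eq:grA}, $\gr M\cong\St\otimes M_0$ as a $G_1\mbb T$-module, where $G_1$ acts trivially on $M_0$. In particular, $\gr M$ is projective over $Z_1$. It is then projective as a graded $kZ_1$-module with a compatible action of $\mbb T$, because representations of the torus $\mbb G_m\times\mbb T$ are semisimple.

The surjection $\bigoplus_{i\ge0}M^{\ge i}\to\gr M$ is a morphism of such graded modules, so it has a section. Compose this section with the sum map $\bigoplus_{i\ge0}M^{\ge i}\to M$. The result is a $Z_1\mbb T$-linear map $\gr M\to M$ which induces the identity on associated graded spaces. Hence
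\[
 M\cong\St\otimes M_0\quad\text{as $Z_1\mbb T$-modules.}
\]
By Lemma \ref{lem:E}, $\Phi(M)\cong M_0$ as a $\mbb T$-module. This proves \eqref{eq:char}, and shows that $\dim\Phi(M)=(\dim M)/s$.

\emph{Step 3: the equivalence.} The functor $\Phi$ from $A$-modules to vector spaces is left exact. By the dimension formula, it is exact and faithful. So $\Phi\cong\Hom_A(Q,-)$ for a projective generator $Q$, and $\Phi$ is an equivalence onto the category of modules over $C=\End(\Phi)$. The projective cover of a simple module $L$ occurs $\dim L$ times in $A$, and $\dim\Phi(L)=(\dim L)/s$ times in $Q$. Thus $A\cong Q^{\oplus s}$ as a module, and $A\cong\Mat_s(C)$ as an algebra. By \eqref{eq:grA}, $\dim C=\dim S_Z(w)$.

The group $Z(k)$ acts on $\Phi$ by natural automorphisms. Let $C'\subset C$ be the span of these automorphisms. By Corollary \ref{cor:sp}, $eV^{\otimes r}\cong e^0V^{\otimes r}$ as $Z$-modules, so Lemma \ref{lem:E} gives $\Phi(eV^{\otimes r})\cong K^{(1)}$. The action on this module is a surjection $C'\to S_Z(w)$, which sends $z\in Z(k)$ to $\Fr(z)$. Comparing dimensions, we find that $C'=C$ and that this surjection is an isomorphism. Under it, the $C$-module $\Phi(M)$ becomes the $S_Z(w)$-module $\Psi(M)$.
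\end{proof}

It remains to see that $S_Z(w)$ does not split further. This is where $Z$ differs from $G$, whose Steinberg component has many blocks.

\begin{proposition}\label{prop:connected}
For every $w\ge0$, the algebra $S_Z(w)$ has only one block.
\end{proposition}

\begin{proof}
Let $\kappa$ be a partition of $w$ with at most $N$ parts. By Corollary \ref{cor:sp}, $L(\kappa)$ is indecomposable over $Z$, so it lies in a single block $B(\kappa)$ of $S_Z(w)$. Every block arises in this way, since $S_Z(w)$ acts faithfully on $V^{\otimes w}$. A nonsplit extension of two simple $G$-modules also remains indecomposable over $Z$. So $B(\kappa)$ depends only on the block of $\kappa$ in $S(N,w)$.

Fix a block $B$, and let $\kappa$ be lexicographically largest with $B(\kappa)=B$. We show that $\kappa=(w)$, which proves the proposition. If $N=2$, put $\kappa_3=0$.

Suppose that $\kappa_2>\kappa_3$, so that $\kappa'=(\kappa_1+1,\kappa_2-1,\kappa_3,\dots)$ is a partition. For this argument, order the weights of $\mbb T$ lexicographically with the variables taken in the order $y_1,\dots,y_n,x_1,\dots,x_m$. Then $L(\kappa)$ and $L(\kappa')$ have the same largest $\mbb T$-weight, namely
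\[
 (\kappa_1+\kappa_2,\ \dots,\ \kappa_{2n-1}+\kappa_{2n},\ \kappa_{2n+1},\ \dots,\ \kappa_N).
\]
The simple $Z$-modules are the simple $Z_0$-modules, and the one with this highest weight is a composition factor of both. So $B(\kappa')=B$, contradicting the choice of $\kappa$.

Hence $\kappa_2=\kappa_3$. If $N=2$, we are done. If $N\ge3$, then $0<o(\kappa)<N$. By \ref{f:donkin}, the block of $\kappa$ in $S(N,w)$ consists of all partitions of $w$ with at most $N$ parts that have the same $2$-core $(q,q-1,\dots,1)$. The largest of these is obtained by lengthening the first row of the core, so it must be $\kappa$. Now $\kappa_2=\kappa_3$ forces $q\le1$, and so $\kappa=(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Since $\delta$ restricts to $\det^4$ on $Z$, we have $\Psi(\delta\otimes M)=\det^2\otimes\Psi(M)$. As $\mcal O(Z)=\mcal O(\mfrak z)[\det^{-1}]$, every representation of $Z$ of degree $w$ becomes polynomial after twisting by a high power of $\det^2$. By Corollary \ref{cor:union} and Proposition \ref{prop:morita}, $\Psi$ is therefore an equivalence from $\mcal B(r,\epsilon N)$ to the category of representations of $Z$ of degree $w$, and \eqref{eq:char} holds on all of $\mcal B(r,\epsilon N)$. This category is a single block by Proposition \ref{prop:connected}.

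The simple $Z$-modules are the $L_{\GL(m)}(\alpha)\boxtimes L_{\GL(n)}(\beta)$, so \eqref{eq:char} gives the stated character. In its lexicographically largest monomial, $x_i$ has exponent $2\alpha_i+N-i+\epsilon$ and $y_j$ has exponent $2\beta_j+4(n-j)+2\epsilon+1$. These are $\lambda_i$ and $\deg\Lambda_j$. Finally, $o(\lambda|\Lambda)=\epsilon N$ forces $o(\Lambda_j)=2\epsilon$ for all $j$, which determines $\Lambda_j$ from its degree.
\end{proof}

\subsection{Classification of blocks}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Each nonzero $e_o$ is a primitive central idempotent of $S(X,r)$. For $0<o<N$ this is Proposition \ref{prop:atypical}, and for $o\in\{0,N\}$ it follows from Propositions \ref{prop:morita} and \ref{prop:connected}. The nonzero $e_o$ correspond to the $2$-cores of the partitions of $r$ with at most $N$ parts. Together with Proposition \ref{prop:hw}, this proves the statements on polynomial representations.

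By Corollary \ref{cor:union}, irreducible representations with different pairs $(r,o)$ lie in different blocks of $\Rep\GL(X)$. Two irreducible objects of $\mcal B(r,o)$ become modules over the same block of a Schur algebra after twisting by a power of $\delta$. So they are linked by a chain of nonsplit extensions.

Finally, a partition $\nu$ of $r$ satisfies $o(\nu)\equiv|\nu+\rho|=r+\binom N2\pmod 2$. Conversely, each $o\in\{0,\dots,N\}$ is attained by a $2$-core with at most $N$ parts. Lengthening its first row by an even number of boxes shows that $o$ is attained in all large degrees of the right parity. Twisting by negative powers of $\delta$ gives the remaining degrees.
\end{proof}

\begin{corollary}
The blocks of the category of polynomial functors of degree $r$ on $\Ver_4^+$ are in bijection with the blocks of $kS_r$.
\end{corollary}

\begin{proof}
For $m$ and $n$ large, this category is equivalent to the category of polynomial representations of $\GL(X)$ of degree $r$ (\cite{Co}, Theorem 9.1.1, and \cite{CH}, Section 3.2). For $N\ge r$, all $2$-cores of partitions of $r$ occur in Theorem \ref{thm:blocks}.
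\end{proof}

\subsection{Examples}

\begin{example}
Let $X=P$, so that $Z=\mbb G_m\times\mbb G_a$. There is one block in each even degree. In each odd degree $r$ there are two blocks, one containing $T_r$ and one containing $\xi T_r$, and each is equivalent to $\Rep\mbb G_a$. For instance,
\[
 S(P,3)\cong\Mat_2(k[t]/t^2)\times\Mat_2(k).
\]
\end{example}

\begin{example}
Let $X=\1+P$. There are two blocks in each degree. The typical irreducible representations have highest weight $(\lambda|T_r)$ with $\lambda$ even, or $(\lambda|\xi T_r)$ with $\lambda$ odd, where $r$ is odd in both cases. Each has character $2y(x+y)^2$ times a monomial. This agrees with the four $8$-dimensional representations $L(0,T_1)$, $L(0,T_3)$, $L(1,\xi T_1)$ and $L(1,\xi T_3)$ found by computer in \cite{Hu1}, Section 4.2.2.
\end{example}

\begin{remark}\label{rem:corrections}
Two statements in \cite{Hu1} need to be amended.
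\begin{enumerate}
\item In Section 4.2.1 of that paper, $T_r$ and $\xi T_r$ are placed in the same block for odd $r$. They are separated by the block idempotents of the symmetric group, so the extensions between them considered there are split.
\item In Section 4.2.3 of that paper, every tuple $(\Lambda_1,\dots,\Lambda_n)$ with weakly decreasing degrees is said to be the highest weight of a finite-dimensional representation of $\GL(nP)$. By Theorem \ref{thm:typical}, consecutive degrees in a typical highest weight differ by at least $4$. For example, $(T_1,T_1)$ does not occur for $\GL(2P)$.
\end{enumerate}
\end{remark}

Outside the typical blocks, an irreducible representation $L$ can degenerate to a reducible $H$-module $\gr L$. This happens already for $X=P$, where $T_2$ has dimension $2$ but all irreducible $H$-modules of even degree have dimension $1$. The irreducible $H$-modules are tensor products of restricted simple $G$-modules with Frobenius twists of simple $Z_0$-modules, so their characters are known by \ref{f:rw}. An answer to the following question would therefore give all the remaining irreducible characters of $\GL(X)$.

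\begin{question}\label{question}
Let $L$ be an irreducible polynomial representation in a block with $0<o<N$. What are the composition factors of the $H$-module $\gr L$?
\end{question}

\end{document}
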